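\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cloaking of arbitrary defects in non-Hermitian tight-binding lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Certain specially shaped defects of a non-Hermitian tight-binding lattice are known to be invisible. Here it is proved that \emph{every} finite defect that does not cut the chain can be made invisible, without being altered, by a static nearest-neighbor cloak with inverse-square tails. The cloaking is exact, from both sides and at all energies inside the band, and the spectrum is real. For a Hermitian defect, real site energies and finitely many imaginary hopping amplitudes suffice. The defect can also be made to scatter exactly like any other finite defect. All invisible lattices with inverse-square or faster tails are then determined. It follows that the decay rate of the cloak is optimal, and that a generic defect on $m$ sites needs exactly $2m-1$ Darboux transformations.
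\end{abstract}

\maketitle

\section{Introduction}

The cloaks of transformation optics hide an object by guiding waves around it \cite{Pendry}. In one dimension the wave has to cross the object, and invisibility must come from interference. Hermitian potentials and lattices can be reflectionless at all energies \cite{Kay,Spiridonov}, but the phase of the transmitted wave still reveals them. Longhi showed that this phase can be removed in non-Hermitian lattices, by applying Darboux transformations to a uniform chain and letting the added bound states approach the band edges \cite{Longhi10}. The invisible defects found there have a rigid shape, fixed by an integer and one continuous parameter.

Many other invisible structures have since been found. They include one-way invisible gratings \cite{Lin}, Kramers-Kronig media \cite{Horsley}, and further families generated by Darboux transformations \cite{DellaValle,EP,Plyushchay}. On a lattice, static Kramers-Kronig potentials reflect \cite{LonghiKK}, whereas perturbations of any spatial shape are invisible if they are suitably modulated in time \cite{Floquet,Pinotti}. All these works design the scatterer itself. Less is known about hiding a static object that is given in advance. Mostafazadeh constructed cloaks for an arbitrary finite-range potential, which work at one chosen wave number \cite{Mostafazadeh}. Antireflection structures for disordered media also work at a design frequency \cite{Horodynski}. Broadband invisibility from one side has been obtained by distributing gain and loss through a disordered medium \cite{Brandstotter}. To our knowledge, no static cloak for an arbitrary one-dimensional object has been given that is exact at all energies.

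In this work we construct such a cloak for tight-binding lattices (Theorem 1). The construction also gives the defect the scattering matrix of any other finite defect, which is a lattice counterpart of illusion optics \cite{Lai}. We then find all invisible lattices with inverse-square or faster tails (Theorem 2), and the smallest number of Darboux transformations that hides a generic defect (Theorem 3).

The operators obtained from the uniform chain by repeated Darboux transformations at the band edges are not new. They are the discrete analogs of the Adler-Moser potentials \cite{Adler}, and were introduced by Haine and Iliev in connection with the bispectral problem \cite{Haine}. Iliev characterized them by their heat kernels and by the Toda flows \cite{Iliev}. The invisibility of their continuous counterparts is discussed in Ref.~\cite{Plyushchay}, and examples of distinct long-tailed potentials with equal scattering data go back to Refs.~\cite{Abraham}. What is shown here is that these operators contain every finite defect, and that no other lattice with such tails is invisible.

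Section II recalls the intertwining technique in the form that we need. The cloak is synthesized in Sec.~III. Invisible lattices are classified in Sec.~IV, where the optimality of the cloak is also established. Section V contains the conclusions, and four Appendixes complete the proofs.

\section{Intertwining operators at the band edges}

We consider Hamiltonians
\begin{equation}
\mathcal{H}=\sum_n \kappa_n\left(|n-1\rangle\langle n|+|n\rangle\langle n-1|\right)+\sum_n V_n|n\rangle\langle n|
\end{equation}
with complex site energies $V_n$ and complex hopping amplitudes $\kappa_n\neq0$. We assume that $\kappa_n\to1$ as $n\to\pm\infty$ and that $\epsilon_n=|V_n|+|\kappa_n^2-1|$ is summable. The uniform lattice, $\kappa_n=1$ and $V_n=0$, has the band $-2\le E\le2$. We write $E=z+1/z$, so that $z=e^{-iq}$ in the band. For $-2<E<2$, every solution of $\mathcal{H}\psi=E\psi$ satisfies
\begin{equation}
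\psi_n=A_\pm z^n+B_\pm z^{-n}+o(1),\qquad n\to\pm\infty .
\end{equation}
The transfer matrix $\mathbf{M}$ maps $(A_-,B_-)$ to $(A_+,B_+)$. The lattice is called \emph{invisible} if $\mathbf{M}=1$ for all $-2<E<2$. This means that both reflection coefficients vanish and the transmission coefficient equals one.

Let $g_n=\prod_{j\le n}\kappa_j$ and $u_n=g_n\psi_n$. This bounded and invertible substitution turns $\mathcal{H}$ into
\begin{equation}
(Lu)_n=u_{n+1}+V_nu_n+a_nu_{n-1},\qquad a_n=\kappa_n^2 ,
\end{equation}
whose transfer matrix is $g_\infty\mathbf{M}$. We denote the shift by $T$, $(Tu)_n=u_{n+1}$, and the uniform lattice by $L_0=T+T^{-1}$.

The following is the standard determinant form of iterated Darboux transformations \cite{Matveev,Haine}. Let $L^{(1)}$ be uniform for large $|n|$. Let $K=K_+\oplus K_-$ be a finite-dimensional space of sequences, where $K_\pm$ is invariant under $L^{(1)}$ and $L^{(1)}\mp2$ is nilpotent on $K_\pm$. Set $N_\pm=\dim K_\pm$ and $N=N_++N_-$. Collect the values of a basis of $K$ at site $n$ into a vector $x_n\in\mathbb{C}^N$, and define
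\begin{equation}
\tau_n=\det(x_n,x_{n+1},\dots,x_{n+N-1}).
\end{equation}
If $\tau_n\ne0$, there is a unique monic polynomial
\begin{equation}
P_n(z)=\sum_{j=0}^N P_{n,j}z^j=z^N+c_nz^{N-1}+\cdots
\end{equation}
with $\sum_jP_{n,j}x_{n+j}=0$. Cramer's rule gives $P_n(0)=(-1)^N\tau_{n+1}/\tau_n$.

Suppose that $\tau_n\neq0$ for all $n$, and set $(\mathcal{R}u)_n=\sum_jP_{n,j}u_{n+j}$. Then
\begin{equation}
\mathcal{R}L^{(1)}=L^{(2)}\mathcal{R},\label{inter}
\end{equation}
where the partner lattice $L^{(2)}$ has the coefficients
\begin{equation}
a^{(2)}_n=a^{(1)}_n\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\quad
V^{(2)}_n=V^{(1)}_{n+N}+c_n-c_{n+1}.\label{partner}
\end{equation}
Indeed, with this choice the terms $u_{n+N+1}$, $u_{n+N}$ and $u_{n-1}$ cancel in row $n$ of the difference of the two sides of Eq.~(\ref{inter}). The remainder involves only $u_n,\dots,u_{n+N-1}$ and vanishes on $K$. It is therefore zero, because $\tau_n\ne0$.

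Appendix A shows that $\tau_n$ has at most finitely many zeros for any $K$. It also shows that, at each end of the lattice, $(-1)^{nN_-}\tau_n$ is a polynomial in $n$ and
\begin{eqnarray}
P_n(z)&=&P_\infty(z)+O(1/n),\label{Pinf}\\
a^{(2)}_n&=&1-(d_++d_-)/n^2+O(n^{-3}),\label{taila}\\
V^{(2)}_n&=&-(d_+-d_-)/n^2+O(n^{-3}).\label{tailV}
\end{eqnarray}
Here $P_\infty(z)=(z-1)^{N_+}(z+1)^{N_-}$, and the integers $d_\pm\ge0$ may depend on the end considered.

\section{Tight-binding lattices with a prescribed defect}

\subsection{Scattering by the partner lattice}

For $z\ne0,\pm1$, a solution of $L^{(1)}u=Eu$ equals $A_\pm z^n+B_\pm z^{-n}$ for large $\pm n$. By Eqs.~(\ref{inter}) and (\ref{Pinf}), $\mathcal{R}u$ is a solution for $L^{(2)}$ with amplitudes $P_\infty(z)A_\pm$ and $P_\infty(1/z)B_\pm$. These factors do not vanish, so every solution for $L^{(2)}$ arises in this way. There are three consequences.

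(a) The two lattices have the same spectrum. Both are compact perturbations of $L_0$, so their spectra consist of the band and of eigenvalues outside it. For $0<|z|<1$, the condition for an eigenvalue is $B_+=A_-=0$ in both lattices.

(b) If $L^{(1)}=L_0$, the transfer matrix of $L^{(2)}$ is the identity.

(c) If $N_+=N_-=D$ is even, the sequence $(\mathcal{R}u)_{n-D}$ has all four amplitudes multiplied by the same factor $(z-1/z)^D$. The translated lattice with coefficients $a^{(2)}_{n-D}$, $V^{(2)}_{n-D}$ then has the same transfer matrix as $L^{(1)}$.

Statements (b) and (c) carry over from $L$ to $\mathcal{H}$. Since $\tau_{n+1}/\tau_n\to(-1)^{N_-}$ at both ends, Eq.~(\ref{partner}) gives $\prod_na^{(2)}_n=\prod_na^{(1)}_n$. Hence $g^{(2)}_\infty=\pm g^{(1)}_\infty$. The plus sign can always be obtained by reversing the sign of one hopping amplitude, at any place we like.

\subsection{Synthesis of the cloak}

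Our main result is the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let arbitrary complex values $\kappa'_n\neq0$ and $V'_n$ be prescribed for $|n|\le\ell$, and let $\mathcal{H}^{(1)}$ be any lattice that is uniform for large $|n|$. There is a lattice $\mathcal{H}$ such that}

\emph{(i) $\kappa_n=\kappa'_n$ and $V_n=V'_n$ for $|n|\le\ell$;}

\emph{(ii) $\kappa_n-1$ and $V_n$ are $O(n^{-2})$;}

\emph{(iii) $\mathcal{H}$ and $\mathcal{H}^{(1)}$ have the same spectrum, and the same transfer matrix for all $-2<E<2$.}

\noindent\emph{In particular, if $\mathcal{H}^{(1)}$ is uniform, $\mathcal{H}$ is invisible and its spectrum is $[-2,2]$.}

\emph{If the site energies and squared hopping amplitudes of the defect and of $\mathcal{H}^{(1)}$ are real, $\mathcal{H}$ can be chosen with all $V_n$ real and all $\kappa_n$ real, except for finitely many imaginary ones. If the site energies of the defect and of $\mathcal{H}^{(1)}$ vanish, one can also require $V_n=0$ for all $n$.}
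\medskip

The prescribed region may include any number of unperturbed sites, so the cloak can start at any distance from the defect. The proof has four steps. We build a family of spaces $K$ from two rational functions of $E$, tune these functions to the defect, remove the zeros of $\tau_n$, and check the additional properties.

\medskip\noindent\emph{A family of intertwining operators.}
Let $\mathcal{F}$ be the space of finite linear forms $w=\sum_jw^je_j$, where $e_j(u)=u_j$. The support of $w$ is the set of $j$ with $w^j\ne0$. Let $E$ act on $\mathcal{F}$ by $(Ew)(u)=w(L^{(1)}u)$, that is,
\begin{equation}
Ee_j=e_{j+1}+V^{(1)}_je_j+a^{(1)}_je_{j-1}.
\end{equation}
Multiplication by a polynomial of degree $k$ moves both ends of the support outward by exactly $k$. Every form can be written uniquely as $h_0(E)e_0+h_1(E)e_1$ with polynomials $h_0$ and $h_1$. It is supported in $[1-k,k]$ if and only if both have degree less than $k$.

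Let $\Omega=(E^2-4)^p$ and $D=4p$, with $p\ge1$. We call a pair of rational functions $\alpha(E)$, $\beta(E)$ \emph{admissible} if, for some $p$, $\Omega\alpha$ and $\Omega\beta$ are polynomials of degree less than $2p$. For such a pair, define
\begin{equation}
\begin{pmatrix}w_0\\ w_1\end{pmatrix}=\Pi\begin{pmatrix}e_0\\ e_1\end{pmatrix},\quad
\Pi=\Omega^2\begin{pmatrix}1&\beta\\ \alpha&1+\alpha\beta\end{pmatrix}.\label{Pi}
\end{equation}
Let $W$ be the set of combinations of $w_0$ and $w_1$ with polynomial coefficients, and let $K$ be the space of sequences annihilated by $W$.

The matrix $\Pi$ is a monic polynomial of degree $D$, with $\det\Pi=(E^2-4)^D$. Division by $\Pi$ shows that $e_{1-D},\dots,e_D$ form a basis of $\mathcal{F}/W$. The characteristic polynomial of $E$ on this quotient is $\det\Pi$. Since $K$ is the dual of $\mathcal{F}/W$, it is a space of the kind used in Sec.~II, with $N_+=N_-=D$. We take for $x_n$ the coordinates of $e_n$ in this basis. They are polynomials in the coefficients of $\Omega\alpha$ and $\Omega\beta$, and $\tau_{1-D}=1$.

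Call the site $n$ \emph{singular} if $\tau_{n-D}=0$. Equivalently, $W$ contains a nonzero form supported in $[n-D,n+D-1]$. This property depends on $\alpha$ and $\beta$ but not on $p$, because raising $p$ by one multiplies $W$ by a polynomial of degree four and raises $D$ by four. Each admissible pair has finitely many singular sites.

\medskip\noindent\emph{Matching the defect.}
Complete the prescribed values to a lattice $L'$ that is uniform for $|n|>\ell$. In this step all functions are formal Laurent series in $1/E$. A lattice $L$ has two solutions $f^\pm$ of $Lf=Ef$, normalized by $f_0^\pm=1$, which are defined by the continued fractions
\begin{eqnarray}
f^+_n/f^+_{n-1}&=&a_n\left(E-V_n-f^+_{n+1}/f^+_n\right)^{-1},\nonumber\\
f^-_n/f^-_{n+1}&=&\left(E-V_n-a_nf^-_{n-1}/f^-_n\right)^{-1}.\label{cf}
\end{eqnarray}
Both ratios are of order $1/E$. Let $\mu=f_1^+$ and $\nu=1/f_1^-$ for $L^{(1)}$, and let $\mu'$, $\nu'$ be the same quantities for $L'$. Note that $\nu$ and $\nu'$ both equal $1/E+O(E^{-2})$. Consider the equations
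\begin{equation}
\alpha_*=\mu'-\frac{\mu}{1+\beta_*\mu},\qquad
\beta_*=-\nu+\frac{\nu'}{1-\alpha_*\nu'} .\label{fix}
\end{equation}
A change of order $E^{-j}$ in $\alpha_*$ or $\beta_*$ changes the right-hand sides only at order $E^{-j-2}$. Iteration from zero therefore converges term by term, to a solution with $\alpha_*=O(E^{-1})$ and $\beta_*=O(E^{-2})$. The following lemma is proved in Appendix B.

\medskip
\noindent\textbf{Lemma.} \emph{Let $(\alpha,\beta)$ be admissible, with $\alpha-\alpha_*$ and $\beta-\beta_*$ both $O(E^{-2k-1})$ for some $k\ge2$. Then no site with $|n|\le k-1$ is singular. If there is no singular site at all, then $a^{(2)}_{n-D}=a'_n$ and $V^{(2)}_{n-D}=V'_n$ for $|n|\le k-2$.}
\medskip

An admissible pair with this accuracy is
\begin{equation}
\alpha_k=\frac{[(E^2-4)^k\alpha_*]_+}{(E^2-4)^k},\quad
\beta_k=\frac{[(E^2-4)^k\beta_*]_+}{(E^2-4)^k},\label{trunc}
\end{equation}
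where $[\;]_+$ denotes the polynomial part.

\medskip\noindent\emph{Removal of the singular sites.}
Take $k=\ell+2$. Choose $k'>k$ so large that all singular sites of $(\alpha_k,\beta_k)$ lie in $|n|\le k'-1$, and set
\begin{equation}
(\alpha,\beta)=(1-s)(\alpha_k,\beta_k)+s(\alpha_{k'},\beta_{k'}).
\end{equation}
For every $s$ this pair is admissible with $p=k'$, and it satisfies the hypothesis of the Lemma with the index $k$. Each $\tau_{n-D}$ is a polynomial in $s$. For $|n|\le k'-1$ it is nonzero at $s=1$, by the Lemma applied with the index $k'$. For all other $n$ it is nonzero at $s=0$. Hence, for all real $s$ outside a countable set, no site is singular.

Fix such an $s$, and let $\mathcal{H}$ be the translated partner lattice. We choose the square roots $\kappa_n$ as prescribed for $|n|\le\ell$, and adjust the sign of $g_\infty$ outside this region. Property (i) follows from the Lemma, (ii) from Eqs.~(\ref{taila}) and (\ref{tailV}), and (iii) from statements (a) and (c).

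\medskip\noindent\emph{Real and hopping-only cloaks.}
If $L^{(1)}$ and $L'$ have real coefficients, every step above is real. Thus all $V_n$ and $a_n$ are real, and $a_n>0$ for large $|n|$.

If their site energies vanish, $\mu,\nu,\mu',\nu'$ are odd in $E$, and so are $\alpha$ and $\beta$. Then $w_0$ is supported on even sites and $w_1$ on odd sites, so $W$ is invariant under $e_j\mapsto(-1)^je_j$. The uniqueness of $P_n$ now gives $c_n=0$, and Eq.~(\ref{partner}) gives $V_n=0$. This completes the proof of Theorem 1.

\medskip
Lattices with real site energies and finitely many imaginary bonds are the type for which an implementation in modulated waveguide arrays was proposed in Ref.~\cite{Longhi10}. Theorem 1 shows that this type is enough to hide every Hermitian defect. It also shows that, for non-Hermitian lattices with inverse-square tails, the spectrum and the scattering matrix together place no restriction on any finite part of the lattice.

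\section{Classification of invisible lattices}

We now ask whether a more localized or a simpler cloak could exist. Consider the lattices with
\begin{equation}
\sum_n\epsilon_n\min(|n|,R)=O(\ln R),\qquad R\to\infty.\label{class}
\end{equation}
This condition holds if $\epsilon_n=O(n^{-2})$, and also if $\sum_n|n|\epsilon_n<\infty$. Given integers $N_\pm\ge0$ and complex numbers $b^\pm_j$, let $\Delta=L_0-2$ and
\begin{eqnarray}
Q_\pm(n)&=&n^{2N_\pm-1}+\sum_{j=0}^{N_\pm-1}b^\pm_jn^{2j},\nonumber\\
K_\pm&=&{\rm span}\{(\pm1)^n\Delta^jQ_\pm:\ 0\le j<N_\pm\},\label{normal}
\end{eqnarray}
with $K_\pm=0$ if $N_\pm=0$. The following theorem is proved in Appendix C.

\medskip
\noindent\textbf{Theorem 2.} \emph{A lattice satisfying Eq.~(\ref{class}) is invisible if and only if $\prod_n\kappa_n=1$ and it is the partner of $L_0$ for a space (\ref{normal}) whose $\tau_n$ has no integer zero. The lattice determines $N_\pm$ and $b_j^\pm$ uniquely. Its tails are given at both ends by Eqs.~(\ref{taila}) and (\ref{tailV}), with}
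\begin{equation}
d_\pm=N_\pm(N_\pm+1)/2 .\label{quant}
\end{equation}

We call $(N_+,N_-)$ the \emph{order} of the invisible lattice. It counts the Darboux transformations performed at the two band edges. The hopping-only lattices of Ref.~\cite{Longhi10} [the limit $\omega_1\to0$ of Eq.~(35) there] have the tails of order $(N,N)$. They depend on one parameter, whereas the full family of that order depends on $2N$.

Order $(0,0)$ is the uniform lattice, up to the signs of the hopping amplitudes. Every other invisible lattice in the class (\ref{class}) satisfies
\begin{equation}
\lim_{n\to\pm\infty}n^2(1-\kappa_n)=\frac{d_++d_-}{2}\ge\frac12 .
\end{equation}
Hence no nontrivial defect with $\epsilon_n=o(n^{-2})$ is invisible, and the decay in Theorem 1 cannot be improved. Moreover, an invisible defect in the class (\ref{class}) must modify infinitely many hopping amplitudes. A static on-site potential alone, with any distribution of gain and loss, is never invisible in this class.

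Non-Hermiticity is necessary as well. Equation (\ref{inter}) applied to $z^n$ gives
\begin{equation}
zP_{n+1}+V_nP_n+a_nz^{-1}P_{n-1}=(z+z^{-1})P_n .
\end{equation}
The coefficient of $z^{N-1}$, together with $V_n=c_n-c_{n+1}$, yields $V_n^2+2(a_n-1)=h_n-h_{n+1}$. Here $h_n=2P_{n,N-2}-c_n^2$, with $P_{n,-1}=0$. By Eq.~(\ref{Pinf}), $h_n$ has the same limit at both ends. Since also $\prod_na_n=1$, a Hermitian invisible lattice would satisfy
\begin{equation}
\sum_n\left[V_n^2+2(a_n-1-\ln a_n)\right]=0 .
\end{equation}
All terms are non-negative, so $V_n=0$ and $a_n=1$. This is the reflectionless case of a known type of sum rule \cite{Killip}.

The proof of Theorem 1 does not bound the order of the cloak. For generic defects the smallest order can be found exactly. A defect on $m$ consecutive sites is specified by the $2m-1$ numbers $V_1,\dots,V_m$ and $a_2,\dots,a_m$. In Appendix D we prove the following.

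\medskip
\noindent\textbf{Theorem 3.} \emph{Almost every defect on $m$ sites is contained in an invisible lattice of each order $(N_+,N_-)$ with $N_++N_-=2m-1$, and in none with $N_++N_-<2m-1$. The exceptions lie in a countable union of proper algebraic subsets of $\mathbb{C}^{2m-1}$. They have measure zero among complex defects and among Hermitian ones.}
\medskip

A cloak of minimal order need not be real. As an example, order $(1,0)$ gives $\tau_n=n-\lambda$ and
\begin{equation}
a_n=1-\frac{1}{(n-\lambda)^2},\quad V_n=\frac{-1}{(n-\lambda)(n+1-\lambda)},
\end{equation}
which for real $\lambda$ is the simplest invisible lattice of Ref.~\cite{Longhi10}. It contains the impurity $V_1=v$ when $(\lambda-1)(\lambda-2)=-1/v$. This fails for $v=0$, and for $v=-1/[j(j+1)]$ with $j=1,2,\dots$, where $\lambda$ is an integer. These exceptional impurities are covered by Theorem 1.

Invisibility also holds for wave packets. Let
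\begin{equation}
\chi_n(t)=\int_{-\pi}^{\pi}dq\,G(q)\,e^{-iqn-2it\cos q}
\end{equation}
be a free packet, with $G$ square integrable and vanishing near $q=0,\pm\pi$. Let $\tilde\chi$ be the packet with amplitude $G(q)/P_\infty(e^{-iq})$. For any lattice of Theorem 2, $\psi_n(t)=g_n^{-1}(\mathcal{R}\tilde\chi(t))_n$ solves $i\dot\psi=\mathcal{H}\psi$. The operator $g^{-1}\mathcal{R}-P_\infty(T)$ is compact, because its coefficients vanish at infinity. Since $\tilde\chi(t)$ tends weakly to zero,
\begin{equation}
\|\psi(t)-\chi(t)\|\to0\qquad\text{as }t\to\pm\infty .
\end{equation}
The packet thus emerges with neither delay nor distortion.

Two practical limitations should be noted. First, the scattering state $z^nP_n(z)/P_\infty(z)$ grows without bound inside the cloak as the energy approaches a band edge with $N_\pm>0$. Second, a real device has finite length. In the basis $z^{\pm n}$, site $n$ contributes a factor $1+O(\epsilon_n/|\sin q|)$ to the transfer matrix. Cutting the cloak at $|n|=R$ therefore gives $\mathbf{M}=1+O(1/R)$, uniformly on closed subintervals of $(-2,2)$.

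\section{Conclusions}

We have shown that any finite defect of a nearest-neighbor chain with nonvanishing hopping amplitudes can be hidden, or disguised as any other such defect, by a static non-Hermitian cloak tailored to it. The effect is exact from both sides and throughout the interior of the band. The inverse-square tails of the cloak cannot be shortened. For such tails, the invisible lattices are exactly those generated by Darboux transformations at the band edges, and a generic defect on $m$ sites requires $2m-1$ of these transformations. The classification does not cover more slowly decaying tails, such as those produced by Darboux transformations inside the band \cite{EP}.

\appendix

\section{}

In this Appendix we derive Eqs.~(\ref{Pinf})--(\ref{tailV}). Far enough along either half of the lattice, the elements of $K_\pm$ equal $(\pm1)^n$ times polynomials. An element of $K$ that vanishes on a half-line vanishes everywhere, because it is annihilated by $(L^{(1)}-2)^{N_+}(L^{(1)}+2)^{N_-}$, whose outermost coefficients are nonzero. We can therefore choose a basis of $K$ that equals $z_i^nQ_i(n)$ on the half-line. Here $z_i=\pm1$, and the $Q_i$ are monic polynomials whose degrees $\delta_i$ are distinct within each of the two groups $z_i=\pm1$. A change of basis only multiplies $\tau_n$ by a constant.

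Let $T_i$ shift the variable $n_i$, and define
\begin{equation}
\Theta(n_1,\dots,n_N)=\prod_{i<j}(z_jT_j-z_iT_i)\prod_iQ_i(n_i).
\end{equation}
Apply the Vandermonde formula to $\tau_n$, and to the determinant with the additional sequence $z^n$. This gives
\begin{equation}
\tau_n=(-1)^{nN_-}\Theta,\quad P_n(z)=\frac1\Theta\prod_i(z-z_iT_i)\,\Theta,\label{vander}
\end{equation}
evaluated at $n_1=\dots=n_N=n$.

On polynomials, $T_i=1+\partial_i+\cdots$. The leading part of $z_jT_j-z_iT_i$ is the constant $z_j-z_i$ if $z_i\ne z_j$, and it is $z_i(\partial_j-\partial_i)$ otherwise. Hence the top homogeneous part of $\Theta$ is a nonzero constant times $\Theta_+\Theta_-$, where
\begin{equation}
\Theta_\pm=\prod_{i<j}(\partial_j-\partial_i)\prod_in_i^{\delta_i}
\end{equation}
and the indices run over the group $z_i=\pm1$. On the diagonal, $\Theta_\pm$ is a Wronskian of monomials. It equals $n^{d_\pm}\prod_{i<j}(\delta_j-\delta_i)\neq0$, where
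\begin{equation}
d_\pm=\sum_{i:\,z_i=\pm1}\delta_i-\frac{N_\pm(N_\pm-1)}{2}.\label{deg}
\end{equation}
So $(-1)^{nN_-}\tau_n$ is a polynomial of exact degree $d_++d_-$ on the half-line. This shows that $\tau_n$ has finitely many zeros, and gives Eq.~(\ref{taila}). Since $T_i-1$ lowers the degree, Eq.~(\ref{vander}) gives Eq.~(\ref{Pinf}). Finally, Euler's identity for $\Theta_\pm$ gives
\begin{equation}
c_n=-\frac{\sum_iz_iT_i\Theta}{\Theta}=N_--N_+-\frac{d_+-d_-}{n}+O(n^{-2}).
\end{equation}
As $c_n$ is rational in $n$, Eq.~(\ref{tailV}) follows.

\section{}

Here we prove the Lemma of Sec.~III.B. Let $f^\pm$ and $f'^\pm$ be the solutions (\ref{cf}) for $L^{(1)}$ and $L'$. The series $f_n^+$ has exact order $E^{-n}$, and $f_n^-=E^n[1+O(1/E)]$; the same holds for $f'^\pm_n$. Suppose that a nonzero form $w$ has lowest index $i$ and highest index $j$. Then $w(f^+)$ has exact order $E^{-i}$, and the leading term of $w(f^-)$ is $w^jE^j$. The ends of the support can thus be read off from $w(f^\pm)$.

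Starting from Eq.~(\ref{Pi}), define $w_n\in W$ for all $n$ by
\begin{equation}
w_{n+1}+V'_nw_n+a'_nw_{n-1}=Ew_n .\label{rec}
\end{equation}
Since $\beta=O(E^{-2})$, both $w_0(f^+)=\Omega^2(1+\beta\mu)$ and $w_0(f^-)=\Omega^2(1+\beta/\nu)$ equal $E^D[1+O(1/E)]$. By Eq.~(\ref{fix}) and the hypothesis of the Lemma,
\begin{eqnarray}
\frac{w_1(f^+)}{w_0(f^+)}&=&\alpha+\frac{\mu}{1+\beta\mu}=\mu'+O(E^{-2k-1}),\nonumber\\
\frac{w_1(f^-)}{w_0(f^-)}&=&\alpha+\frac{1}{\nu+\beta}=\frac1{\nu'}+O(E^{1-2k}).
\end{eqnarray}
The sequences $w_n(f^\pm)$ solve $L'u=Eu$. Let $S_n(E)$ be the solution of this equation with $S_0=0$ and $S_1=1$. It is a polynomial of degree $|n|-1$ for $n\neq0$. Comparison of the initial values gives
\begin{equation}
\frac{w_n(f^\pm)}{w_0(f^\pm)}=f'^\pm_n+O(E^{1-2k})S_n=f'^\pm_n+O(E^{|n|-2k}).
\end{equation}
For $|n|\le k-1$ the error is of lower order than $f'^\pm_n$. For these $n$, the form $w_n$ therefore has lowest index $n-D$ and highest index $n+D$, and its highest coefficient is one.

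Since $w_n\in W$, it provides a linear relation among $x_{n-D},\dots,x_{n+D}$ whose two outer coefficients are nonzero. Thus $\tau_{n-D}\ne0$ if and only if $\tau_{n+1-D}\ne0$. Starting from $\tau_{1-D}=1$, we find that no site with $|n|\le k-1$ is singular.

If no site at all is singular, the uniqueness of $P_n$ gives $w_n(u)=(\mathcal{R}u)_{n-D}$ for $|n|\le k-1$. For $|n|\le k-2$, row $n-D$ of Eq.~(\ref{inter}) is then Eq.~(\ref{rec}) with $V^{(2)}_{n-D}$ and $a^{(2)}_{n-D}$ in place of $V'_n$ and $a'_n$. The forms $w_n$ and $w_{n-1}$ are linearly independent, so the coefficients agree.

\section{}

In this Appendix we prove Theorem 2. Sufficiency follows from statement (b) of Sec.~III.A. For necessity, we show that the scattering states of an invisible lattice are rational in $z$.

\emph{Jost solutions.} We use the standard Volterra construction \cite{Teschl}. For $|z|\le1$ and $z\ne\pm1$, let $y_n(z)$ solve
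\begin{equation}
y_n=1-\sum_{j<n}\sigma_{n-j}\left[V_jy_j+z(a_j-1)y_{j-1}\right],
\end{equation}
where $\sigma_j=z+z^3+\dots+z^{2j-1}$. Then $z^{-n}y_n$ solves $Lu=Eu$. With $R=2/|1-z^2|$ we have $|\sigma_j|\le\min(j,R)$. The iteration therefore converges locally uniformly, $y_n\to1$ as $n\to-\infty$, and
\begin{equation}
|y_n|\le\exp\sum_{j<n}\epsilon_j\min(n-j,R)\le C_n|1-z^2|^{-C}.\label{bound}
\end{equation}
The last step uses Eq.~(\ref{class}). The function $y_n$ is analytic for $|z|<1$, continuous up to the unit circle except at $\pm1$, and $y_n(0)=1$.

Thus $\psi^-_n(z)=z^{-n}y_n(z)/g_n$ is the solution for $\mathcal{H}$ that behaves as $z^{-n}$ at $-\infty$. The same argument for the mirror image of the lattice gives the solution $\psi^+_n(z)$ that behaves as $z^n$ at $+\infty$. The function $z^{-n}\psi_n^+$ has the same analyticity and continuity, obeys a bound like (\ref{bound}), and is nonzero at $z=0$.

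\emph{Rationality.} Invisibility means that $\psi^+_n(z)=\psi^-_n(1/z)$ for $|z|=1$, $z\neq\pm1$. By Morera's theorem,
\begin{equation}
Y_n(z)=\begin{cases}g_nz^{-n}\psi^+_n(z),&|z|\le1,\\ y_n(1/z),&|z|\ge1,\end{cases}
\end{equation}
is analytic on the Riemann sphere except at $\pm1$. By Eq.~(\ref{bound}), these two points are at most poles. The recurrence $Lu=Eu$ for $u_n=z^nY_n$ bounds the pole orders for all $n$ by those for $n=0,1$. Hence, for some integer $r$,
\begin{equation}
Y_n(z)=P_n(z)/(z^2-1)^r .
\end{equation}
Since $Y_n(\infty)=1$ and $Y_n(0)\ne0$, the polynomial $P_n$ is monic of degree $2r$ and $P_n(0)\ne0$.

\emph{The space $K$.} Define $\mathcal{R}$ from these polynomials as in Sec.~II. Then $L\mathcal{R}=\mathcal{R}L_0$, because both sides agree on every sequence $z^n$. The outer coefficients of $\mathcal{R}$ never vanish. Its kernel $K$ therefore has dimension $2r$ and a determinant $\tau_n$ without zeros, and it is invariant under $L_0$.

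Suppose that $L_0$ had an eigenvalue $z+1/z\ne\pm2$ on $K$. Then $\mathcal{R}$ would annihilate a nonzero combination of $z^n$ and $z^{-n}$. The solutions $\Psi_n(z)=z^nY_n(z)/g_n$ and $\Psi_n(1/z)$ would be linearly dependent. However,
\begin{equation}
\kappa_{n+1}\left[\Psi_{n+1}(z)\Psi_n(1/z)-\Psi_n(z)\Psi_{n+1}(1/z)\right]=z-1/z .
\end{equation}
This holds on the unit circle, as one sees by letting $n\to\infty$, and hence identically in $z$. So the only possible eigenvalues are $\pm2$, and $L$ is a partner of $L_0$ in the sense of Sec.~II. By statement (b), its transfer matrix $g_\infty\mathbf{M}$ is the identity, so $g_\infty=1$.

\emph{Reduction to normal form.} Suppose that $K$ contains the sequence $\eta^n$, with $\eta=\pm1$. Replace $K$ by $(T-\eta)K$, which is invariant under $L_0$ and has one dimension less. Column operations show that $\tau_n$ changes only by a constant times $\eta^n$. The polynomial $P_n$ is divided by $z-\eta$, so $c_n$ changes by a constant. Thus Eq.~(\ref{partner}) is unaffected. We repeat this step until $K$ contains neither $1$ nor $(-1)^n$.

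Now $K_+$ is a space of polynomials that is invariant under $\Delta$, and $\Delta$ lowers every degree larger than one by exactly two. As $K_+$ contains no nonzero constant, it contains no polynomial of even degree. Its degrees are therefore $1,3,\dots,2N_+-1$, and it is spanned by the iterates $\Delta^jQ_+$ of a monic element of highest degree. Subtracting multiples of these iterates removes the lower odd powers from $Q_+$ in a unique way. The same argument applies to $(-1)^nK_-$. This gives Eq.~(\ref{normal}), and Eq.~(\ref{deg}) gives Eq.~(\ref{quant}).

Finally, the tails determine $N_\pm$. The lattice also determines its solution $z^nP_n(z)/P_\infty(z)$, and hence $K$ and the parameters $b_j^\pm$.

\section{}

Here we prove Theorem 3. The method, which shows that a homogeneous map with no nontrivial zero is onto, is familiar from inverse eigenvalue problems \cite{Friedland}. Take $L^{(1)}=L_0$, and identify the form $e_j$ with $z^j$, so that $E=z+1/z$. Let $N=N_++N_-=2m-1$. Fix any defect, and set the auxiliary coefficient $a_1$ equal to one.

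\emph{A quadratic map.} Consider Laurent polynomials $w_0,\dots,w_{m+1}$ such that $w_n$ is supported in $[n,n+N]$ and
\begin{equation}
w_{n+1}+V_nw_n+a_nw_{n-1}=Ew_n,\quad1\le n\le m.\label{recD}
\end{equation}
The pair $w_0,w_1$ has $2N+2$ coefficients. Each step of the recurrence imposes two linear conditions, at the lower end of the support. The solutions thus form a vector space of dimension at least $2N+2-2m=N+1$. Choose a subspace $\Lambda$ of dimension $N+1$. Write $(w_0,w_1)^{\rm T}=\Pi(E)(1,z)^{\rm T}$ with a polynomial matrix $\Pi$. Then
\begin{equation}
(z-1/z)\det\Pi=w_0(1/z)w_1(z)-w_0(z)w_1(1/z).\label{wr}
\end{equation}
So $\det\Pi$ defines a homogeneous quadratic map from $\Lambda$ to the $(N+1)$-dimensional space of polynomials in $E$ of degree at most $N$.

\emph{The map has no nontrivial zero.} Suppose that $\det\Pi=0$ and $\Pi\ne0$. Then $\Pi$ is the product of a polynomial column and a polynomial row. Hence $w_n=h_n(E)\gamma(z)$, where $\gamma\ne0$ is a Laurent polynomial and the polynomials $h_n$ satisfy Eq.~(\ref{recD}). Let $z^{N-j}$ be any power that occurs in $\gamma$. The support conditions give
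\begin{equation}
\deg h_n\le\min(j+n,\,2m-1-j-n),
\end{equation}
where a negative bound means $h_n=0$. If $j\le-2$, then $h_0=h_1=0$. If $j\ge m$, then $h_m=h_{m+1}=0$.

In the remaining case, solve Eq.~(\ref{recD}) for $h_1,\dots,h_m$ in terms of $h_0$ and $h_{m+1}$. The entries $(n,1)$ and $(n,m)$ of the resolvent of an $m\times m$ tridiagonal matrix are $O(E^{-n})$ and $O(E^{n-m-1})$. Since $\deg h_0\le j$ and $\deg h_{m+1}\le m-2-j$, we obtain
\begin{equation}
\deg h_n\le\max(j-n,\,n-j-3),\quad0\le n\le m+1 .
\end{equation}
Hence $h_{j+1}=h_{j+2}=0$. In every case two consecutive $h_n$ vanish. Then all of them vanish, which contradicts $\Pi\neq0$.

\emph{The map is onto.} The identity
\begin{equation}
\det\Pi=s^2(E-2)^{N_+}(E+2)^{N_-}
\end{equation}
is a system of $N+1$ homogeneous equations for $N+2$ unknowns, namely $s$ and the point of $\Lambda$. It has a nonzero complex solution. By the previous step $s\neq0$, and we may take $s=1$.

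\emph{The solution reproduces the defect.} Let $W$ be generated by $w_0$ and $w_1$, and let $K$ be its annihilator. As in Sec.~III.B, $K=K_+\oplus K_-$ with dimensions $N_\pm$. For $0\le n\le m$, the pair $w_n,w_{n+1}$ also generates $W$, and its determinant is a nonzero multiple of $\det\Pi$. The coefficient of $z^{N+1}$ in Eq.~(\ref{wr}), written for this pair, shows that $z^n$ occurs in $w_n$ and $z^{n+N+1}$ occurs in $w_{n+1}$.

A nonzero combination $hw_n+\tilde hw_{n+1}$ therefore contains a power $z^i$ with $i\le n$ if $\deg h\ge\deg\tilde h$, and one with $i>n+N$ otherwise. So no nonzero element of $W$ is supported in $[n+1,n+N]$, and $\tau_1,\dots,\tau_{m+1}$ are nonzero. By Eq.~(\ref{recD}), $w_1,\dots,w_{m+1}$ have the same highest coefficient. After a common rescaling, $w_n=z^nP_n(z)$ for $1\le n\le m+1$. The coefficients of $z^{n+N}$ and $z^{n-1}$ in Eq.~(\ref{recD}) now show that Eq.~(\ref{partner}) gives the prescribed $V_1,\dots,V_m$ and $a_2,\dots,a_m$.

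\emph{Counting dimensions.} For each order $(N'_+,N'_-)$, Eq.~(\ref{partner}) defines a rational map from the $N'_++N'_-$ parameters $b^\pm_j$ to the defect. Apply the reduction of Appendix C to the space $K$ just found. It shows that every defect lies in the image of such a map, with $N'_\pm\le N_\pm$.

If $N'_++N'_-<2m-1$, the image lies in a proper algebraic subset of $\mathbb{C}^{2m-1}$. Together with Theorem 2, this proves the lower bound on the order. All defects outside these subsets come from parameters of order $(N_+,N_-)$.

It remains to exclude integer zeros of $\tau_n$. For each integer $n$, the equation $\tau_n=0$ defines a proper algebraic subset of the parameter space. Indeed, the family (\ref{normal}) is invariant under complex translations of the argument of $Q_\pm$, and such a translation moves the finitely many zeros of $\tau$. The images of these countably many subsets again have dimension less than $2m-1$. Any defect outside them is contained in a regular partner of $L_0$ of order $(N_+,N_-)$. This lattice is invisible once the sign of $g_\infty$ is adjusted outside the defect.

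\end{document}
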